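\documentclass[11pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\sps}{\mathfrak{s}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}

\begin{document}

\title[The knot filtration on periodic Floer homology]{The knot filtration on periodic Floer homology via open book decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colin, Ghiggini and Honda identified $\widehat{HF}(-M)$ with the degree $2g$ periodic Floer homology of a genus $g$ open book of $M$. We extend this to all degrees. The periodic Floer complexes, with their stabilization maps, are filtered homotopy equivalent to the knot filtration of the binding on $\widehat{CF}(-M)$. The equivalence respects Spin$^c$-structures, and respects gradings in the torsion ones. We also remove the hypothesis on elliptic orbits from their theorem.
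\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(S,\phi)$ be an open book decomposition of a closed oriented $3$-manifold $M$, with connected binding $K$, genus $g$, mapping torus $N$ and contact structure $\xi$. All coefficients are in $\F=\Z/2\Z$. The periodic Floer complex $PFC_j(N)$ of \cite{CGH1} is generated by the orbit sets which meet a page $j$ times and are built from the orbits in $int(N)$ and two orbits $e,h\subset\bdry N$. It splits over the classes $A\in H_1(N,\bdry N)\simeq H_1(M)$, and there are stabilization maps
$$\mathfrak I_j:PFC_j(N,A)\to PFC_{j+1}(N,A),\qquad \gamma\mapsto e\gamma.$$
The main theorem of \cite{CGH2} says that certain chain maps
$$\Phi:\widehat{CF}(-M)\to PFC_{2g}(N),\qquad \Psi:PFC_{2g}(N)\to\widehat{CF}(-M)$$
are quasi-isomorphisms if $\phi$ has no interior elliptic periodic point of period $\leq 2g$. It is also shown there that $PFH_{2g}(N)\simeq\widehat{ECH}(M)$.

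Here we determine the whole sequence $PFC_0(N)\to PFC_1(N)\to\cdots$. Write $\sps_A=\sps_\xi+PD(A)$, and let $\cF_j(\sps)\subset\widehat{CF}(-M,\sps)$ be the knot filtration of $K$. We orient $K$ so that the Alexander grading is half the value of $c_1$ on the capped page. Then the generator of $H_*(\cF_{-g})$ lies in $\sps_\xi$ and gives the contact class \cite{OS3}. We call $(S,\phi)$ {\em $D$-admissible} if $\phi$ is in the normal form of \cite{CGH1} and is nondegenerate up to period $D$; see Definition~\ref{defn: admissible}. Every open book has such a representative for each $D$.

\begin{thm}[Filtered equivalence]\label{thm: main}
Let $(S,\phi)$ be $D$-admissible and let $A\in H_1(M)$. There are isomorphisms
$$PFH_j(N,A)\simeq H_*(\cF_{j-g}(\sps_A)),\qquad 0\leq j\leq D,$$
which take the maps $(\mathfrak I_j)_*$ to the maps induced by inclusion. They are induced by a filtered homotopy equivalence from $PFC_D(N,A)$, filtered by the subcomplexes $e^{D-j}PFC_j(N,A)$, to $\cF_{D-g}(\sps_A)$. If $c_1(\sps_A)$ is torsion, then this equivalence takes the ECH grading to the Maslov grading, up to one overall shift.
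\end{thm}

For $D=2g$, the complex $PFC_{2g}(N)$ of \cite{CGH2}, filtered by divisibility by $e$, thus has the filtered homotopy type of the knot Floer complex. No assumption on elliptic orbits is made, and comparing dimensions gives:

\begin{thm}[Quasi-isomorphism]\label{thm: phi}
The maps $\Phi$ and $\Psi$ are quasi-isomorphisms, whether or not $\phi$ has elliptic periodic points.
\end{thm}

Theorem~\ref{thm: main} also expresses the concordance invariant $\tau$ and the invariant $b$ of Baldwin and Vela-Vick \cite{BVV} in terms of periodic orbits.

\begin{cor}\label{cor: tau}
Let $(S,\phi)$ be $2g$-admissible.
\begin{enumerate}
\item $b(K)$ is the least $j\leq 2g$ such that $e^j$ is a boundary in $PFC_j(N)$, and is $\infty$ if there is no such $j$.
\item If $M=S^3$, then $g-\tau(K)$ is the least $j$ such that $PFH_j(N)\to PFH_{2g}(N)\simeq\F$ is nonzero.
\end{enumerate}
\end{cor}

The strongest earlier result known to us is due to Colin, Ghiggini and Honda \cite{CGH4}. It identifies the homology of $PFC_j(N)/ePFC_{j-1}(N)$ with $\widehat{HFK}$ in Alexander grading $j-g$, and extends the case $j=1$ of Ghiggini--Spano \cite{GS} and Ni \cite{Ni1,Ni2}. That theorem concerns the associated graded groups, and leaves their homological grading as part of a conjecture. Baldwin, Ni and Sivek \cite{BNS} characterized the case $b(K)=1$ using fixed point Floer homology. Building on work of Spano \cite{Sp}, Brown \cite{Br} conjectured that the embedded contact knot complex of a fibered knot has the bifiltered homotopy type of $CFK^+$. He also expressed $PFH_j(N)$, in its contact version, through the knot homology of a large surgery dual of $K$. The column $i=0$ of his complex is the mapping telescope of the $\mathfrak I_j$, so Theorem~\ref{thm: main} proves his conjecture for this column.

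We do not prove the rest of that conjecture, which involves the second filtration. We also do not show that $\Phi$ itself is a filtered equivalence: ours comes from a classification argument and is not canonical. For nontorsion Spin$^c$-structures we make no claim about gradings.

The proof has two parts. We first compare the two theories one degree at a time, by passing to a closed mapping torus. The idea of doing this through zero surgery on a connected sum with an auxiliary knot is taken from \cite{Ni1,Ni2,BNS}, where it is used in degree one. This comparison does not see the maps $\mathfrak I_j$. To recover them we apply it to connected sums of $K$ with many copies of a torus knot, which detect the ranks of the iterated stabilization maps. The connected sum formula which we need is modeled on \cite[Section~5]{CGH2}.

\s\n{\em Organization of this paper.} Section~\ref{section: PFH} collects facts about periodic Floer homology, and Section~\ref{section: HF} contains the Heegaard Floer computation. The comparison in a fixed degree is made in Section~\ref{section: closing}. The results above are proved in Section~\ref{section: proofs}.

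\section{Periodic Floer homology}\label{section: PFH}

\subsection{A brief review}

We follow \cite{Hu,HS,LT}. Let $\phi$ be an area-preserving diffeomorphism of a compact surface $(\Sigma,\omega)$, let $Y$ be its mapping torus, and let $\omega_\phi$ be the induced closed $2$-form on $Y$. The generators are the orbit sets of $\bdry_t$ in which hyperbolic orbits have multiplicity one. Their {\em degree} is their intersection number with a fiber. The almost complex structure $J$ on $\R\times Y$ is $\R$-invariant, sends $\bdry_s$ to $\bdry_t$, and is a positive complex structure on $T\Sigma$. The differential counts curves of ECH index $I=1$. The {\em energy} of a relative homology class $Z$ is $\int_Z\omega_\phi$; on a holomorphic curve the integrand is nonnegative.

If $Z,Z'$ connect the same two generators in the class $\Gamma\in H_1(Y)$, then
\begin{equation}\label{eqn: ambiguity}
I(Z)-I(Z')=\langle c_\Gamma,Z-Z'\rangle,\qquad c_\Gamma=c_1(T\Sigma)+2PD(\Gamma).
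\end{equation}
Let $\sps_\Gamma$ be the Spin$^c$-structure of $T\Sigma$, shifted by $PD(\Gamma)$. The following theorem combines the isomorphism of Lee and Taubes \cite[Section~1]{LT} with the comparison of perturbations in \cite[Section~31]{KM} and the isomorphism $HF=HM$ of \cite{KLT}.

\begin{thm}\label{thm: LT}
Suppose $\Sigma$ is closed of genus $G$ and $\phi$ is nondegenerate. Let $\Gamma$ have degree $d<G-1$ and satisfy $[\omega_\phi]=-\lambda c_\Gamma$ for some $\lambda>0$. Then
$$PFH(Y,\Gamma)\simeq HF^+(-Y,\sps_\Gamma),$$
preserving the relative gradings modulo the divisibility of $c_\Gamma$.
\end{thm}

Here $J$ is generic in the slightly larger class of tame structures used in \cite{LT}, which need to preserve $T\Sigma$ only along the orbits.

\subsection{Morse-Bott tori}\label{subsection: MB}

\begin{defn}\label{defn: admissible}
An open book $(S,\phi)$ is {\em $D$-admissible} if $\phi$ preserves an area form $\omega$ and:
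\begin{enumerate}
\item $\phi$ has zero flux, i.e., $[\omega_\phi]$ vanishes on $H_2(N)$;
\item on a collar $(-\varepsilon,0]\times\R/\Z$ of $\bdry S$ we have $\omega=dy\wedge d\theta$ and $\phi(y,\theta)=(y,\theta-y)$;
\item the fixed points of $\phi,\phi^2,\dots,\phi^D$ in $int(S)$ are nondegenerate.
\end{enumerate}
\end{defn}

A circle $\{y=0\}$ near which the monodromy has the form (2) sweeps out a {\em negative Morse-Bott torus} $T$. We allow such tori in the interior of $Y$. Each contributes two orbits $e$ and $h$, which become elliptic and positive hyperbolic after perturbation. In the degrees considered, their iterates have Conley-Zehnder indices $-1$ and $0$, respectively. We use two facts from \cite{CGH0}, in the form for mapping tori used in \cite[Section~5.3]{CGH1} and \cite[Section~5.2]{CGH2}.

\begin{enumerate}
\item[(MB1)] (Trapping Lemma, \cite[Section~5]{CGH0}.) An end which is asymptotic to an orbit in $T$ and is disjoint from $\R\times T$ is a negative end.
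\item[(MB2)] (\cite[Theorem~4.4.3, Lemmas~4.4.5 and~7.1.2]{CGH0}.) Suppose the $I=1$ Morse-Bott buildings have bounded energy. Suppose also that their components, other than covers of trivial cylinders, are not fibers and avoid $\R\times T$ for every Morse-Bott torus $T$. For generic $J$, such a building consists of trivial cylinders, together with either a gradient line from $h$ to $e$ or one simple curve of Fredholm index one with gradient lines attached to its negative ends. The complex which counts these buildings is the periodic Floer complex of a sufficiently small nondegenerate perturbation.
\end{enumerate}
In (MB2) it is immaterial on which side of $T$ a component lies. By (MB1) no nontrivial component can sit below a gradient line, so a building with two nontrivial components splits into two buildings, each with $I\geq1$.

Let $(S,\phi)$ be $L$-admissible. Adding a trivial cylinder over $e$ changes neither the ECH index nor the count of buildings. Hence the orbit sets in the class $A$ which have degree $\leq L$ and do not contain $e$ generate a free complex $\bP(N,A)$ over $\F[V]$, where $V$ stands for $e$. Its part of degree $j\leq L$ is $PFC_j(N,A)$.

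On $H_2(N)\simeq H_2(M)$ we have $c_\Gamma=c_1(\sps_A)$. If this class is torsion, then $I$ defines a relative $\Z$-grading on all of $\bP(N,A)$, preserved by $V$. If $\gamma$ does not contain $h$, then $h\gamma$ lies one above $e\gamma$. The parity of the grading is that of the number of positive hyperbolic orbits \cite{Hu}.

\subsection{Small perturbations}

The next lemma is standard; compare \cite[Section~3.6]{CGH1}.

\begin{lemma}\label{lemma: stability}
Let $Y$ be either $N$ or a closed mapping torus, nondegenerate in the interior up to the degree of $\Gamma$. Let $(\phi_\nu,J_\nu)\to(\phi,J)$ in $C^\infty$, where $J_\nu$ and $J$ are generic and the data are fixed near $\bdry Y$. Suppose the $I=1$ classes between generators in $\Gamma$ have energy at most $E$, independently of $\nu$. If $Y$ is closed, suppose $E$ is less than the area of a fiber. Then for $\nu\gg0$ the complexes of $(\phi_\nu,J_\nu)$ and $(\phi,J)$ in the class $\Gamma$ coincide.
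\end{lemma}

\begin{proof}
The generators persist by nondegeneracy, and the $I=1$ curves for $J$ persist by regularity. Conversely, a sequence of $I=1$ curves for $J_\nu$ has a subsequence which converges to an $I=1$ building for $J$ without fiber components. As in \cite[Section~9]{Hu}, the index inequality leaves a single nontrivial component, and the partition conditions exclude branched covers of trivial cylinders. The limit is therefore one of the regular curves counted for $J$, and the implicit function theorem gives a bijection.
\end{proof}

\begin{cor}\label{cor: flux}
Let $(S,\phi)$ be $L$-admissible and let $A\in H_1(M)$. There is a smooth family of area-preserving maps $\phi_\lambda$, $0\leq\lambda\leq\lambda_0$, equal to $\phi$ for $\lambda=0$ and near $\bdry S$, such that $[\omega_{\phi_\lambda}]=-\lambda c_1(\sps_A)$ on $H_2(N)$. For generic almost complex structures close to $J$, each $\phi_\lambda$ defines the complex $\bP(N,A)$.
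\end{cor}

\begin{proof}
We have $H_2(N)\simeq\ker(\phi_*-1)\subset H_1(S)$. Every real homomorphism on this group is given by a closed $1$-form with compact support in $int(S)$. Composing $\phi$ with the time $\lambda$ flow of the dual symplectic vector field of a suitable such form gives the required flux. By Equation~\eqref{eqn: ambiguity}, the energy of a class between two given generators is then determined by its index, and is bounded uniformly for small $\lambda$. Lemma~\ref{lemma: stability} applies.
\end{proof}

\subsection{Torus knots}\label{subsection: torus knots}

For coprime $1<p<n$, let $X_{p,n}$ be the page of the positive torus knot $T_{p,n}$. The Seifert flow on $S^3$ which has $T_{p,n}$ as a regular fiber gives a return map $\sigma$ of $X_{p,n}$ of order $pn$. It has one orbit of period $p$ and one of period $n$, and all other orbits have period $pn$. The first of these is elliptic, and its return map is a rotation of order $n$. Near $\bdry X_{p,n}$, the map $\sigma$ is the rotation by $1/pn$ in the direction of the boundary orientation. It preserves an area form of any prescribed total area. The monodromy of $T_{p,n}$ is obtained by attaching a collar on which the rotation number decreases from $1/pn$ to $0$. If $n>L$, it can be chosen to be $L$-admissible.

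\section{A Heegaard Floer computation}\label{section: HF}

The goal of this section is to recognize each step of a knot filtration as $HF^+$ of a zero surgery.

\subsection{Recollections}

Let $K$ be a knot in a closed oriented $3$-manifold $M'$ with a Seifert surface of genus $g$, and fix $\sps\in\op{Spin}^c(M')$. We write $C_K=CFK^\infty(M',K,\sps)$, with filtration coordinates $(i,a)$, so that $\cF_j=C_K\{i=0,\,a\leq j\}$. Under connected sum these complexes are tensored \cite[Theorem~7.1]{OS1}. Since $\widehat{HFK}$ vanishes below Alexander grading $-g$,
\begin{equation}\label{eqn: acyclic}
C_K\{i\geq0,\ a\leq j\}\ \mbox{ is acyclic for } j<-g.
\end{equation}

Let $\mathcal A_s=C_K\{i\geq0\mbox{ or }a\geq s\}$ and $\mathcal B=C_K\{i\geq0\}$. Let $\mathsf v:\mathcal A_s\to\mathcal B$ and $\pi:\mathcal A_s\to C_K\{a\geq s\}$ be the projections. The map $\mathsf h:\mathcal A_s\to\mathcal B$ is $\pi$ followed by a $U$-equivariant homotopy equivalence. Let $\mathfrak t_s$ be the Spin$^c$-structure on the zero surgery $M'_0(K)$ which agrees with $\sps$ on the knot exterior and has $c_1$ equal to $2s$ on the capped Seifert surface. By \cite[Section~4.8]{OS4}, and \cite[Theorem~3.1]{Ni3} for general $(M',\sps)$, there is an exact triangle
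\begin{equation}\label{eqn: triangle}
\cdots\to HF^+(M'_0(K),\mathfrak t_s)\to H_*(\mathcal A_s)\xrightarrow{\mathsf v_*+\mathsf h_*}H_*(\mathcal B)\to\cdots.
\end{equation}
Suppose $c_1(\sps)$ is torsion. The first map is then homogeneous modulo $2s$, because it is the map in the surgery triangle from the zero surgery to a large surgery. The maps $\mathsf v$ and $\mathsf h$ are homogeneous, with degrees differing by $2s$.

Next let $\overline T$ be the mirror of $T_{p,n}$, of genus $g'=(p-1)(n-1)/2$. Write its Alexander polynomial as
\begin{equation}\label{eqn: alexander}
(1-z)\sum_{m\in p\mathbb N+n\mathbb N}z^m=\sum_{l=0}^{2u}(-1)^lz^{m_l},\qquad m_0<\dots<m_{2u}.
\end{equation}
Thus $m_0=0$, $m_1=1$ and $m_2=p$. As a consequence of \cite{OS2}, $C_{\overline T}$ is a staircase. It has generators $x_l$ at $(0,m_l-g')$, and
\begin{equation}\label{eqn: staircase}
\bdry x_{2l}=x_{2l-1}+U^{m_{2l+1}-m_{2l}}x_{2l+1},\qquad\bdry x_{2l+1}=0,
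\end{equation}
where terms with index outside $[0,2u]$ are omitted.

\subsection{Zero surgery on a connected sum}

\begin{prop}\label{prop: HF}
Let $d\geq0$ and $p\geq d+3$. Let $\overline T$ be the mirror of $T_{p,p+1}$, and put $s=d+1-g-g'$. Then
$$HF^+(M'_0(K\#\overline T),\mathfrak t_s)\simeq H_*(\cF_{d-g}),$$
where $\cF$ is the filtration of $K$. If $c_1(\sps)$ is torsion, the isomorphism preserves relative gradings modulo $2s$.
\end{prop}

\begin{proof}
Let $C=C_K\otimes C_{\overline T}$. The symbols $\mathcal A_s,\mathcal B,\mathsf v,\mathsf h,\pi$ refer to $C$, and a superscript $K$ refers to $C_K$. Since $g'>d+1$, we have $s+1\leq-g$.

\s\n{\em Step 1 (The kernel of $\pi$).} As a vector space,
$$\ker\pi=C\{i\geq0,\ a<s\}=\bigoplus_lC_K\{i\geq0,\ a\leq d-g-m_l\}\otimes x_l.$$
The terms $l=0,1$ form a subcomplex. The quotient is acyclic by \eqref{eqn: acyclic}, since $m_l\geq p>d$ for $l\geq2$. The subcomplex is the mapping cone of the surjection
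$$U:C_K\{i\geq0,\ a\leq d-g\}\to C_K\{i\geq0,\ a\leq d-g-1\},$$
whose kernel is $\cF_{d-g}$. Hence $H_*(\ker\pi)\simeq H_*(\cF_{d-g})$.

\s\n{\em Step 2 (A splitting).} Put $b_l=\sum_{k<l}(m_{2k+1}-m_{2k})$ and $\zeta=\sum_lU^{b_l}x_{2l}$. By \eqref{eqn: staircase}, $\zeta$ is a cycle in $C_{\overline T}\{i\leq0,\,a\leq0\}$. Its parts in the column $i=0$ and in the row $a=0$ are $x_0$ and $U^{g'}x_{2u}$, which generate the homology of that column and that row. So $1\mapsto\zeta$ is a filtered homotopy equivalence $\F[U,U^{-1}]\to C_{\overline T}$ for each of the two filtrations taken separately.

The map $\iota:C_K\to C$, $y\mapsto y\otimes\zeta$, therefore induces a quasi-isomorphism on $\{a\geq s\}$. It also induces a map $\iota:\mathcal A_s^K\to\mathcal A_s$ which commutes with the projections. The maps $\pi^K$ on $\mathcal A_s^K$ and $\mathcal A^K_{s+1}$ are quasi-isomorphisms by \eqref{eqn: acyclic}. It follows that $\mathsf h_*\iota_*$ is an isomorphism of $\F[U]$-modules. In particular $\pi_*$ is onto, and $\ker\mathsf h_*\simeq H_*(\ker\pi)$.

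\s\n{\em Step 3 (The map $\mathsf v$).} We have $\mathsf v\iota=\iota\mathsf v^K$, and $\mathsf v^K$ factors through the projection $\mathcal A^K_s\to\mathcal A^K_{s+1}$. Under the maps $\pi^K$ this becomes the projection $C_K\{a\geq s\}\to C_K\{a\geq s+1\}$, which is multiplication by $U$ followed by an isomorphism. Hence
$$(\mathsf v_*+\mathsf h_*)\iota_*=\mathsf h_*\iota_*(1+\beta U)$$
for some $\F[U]$-linear endomorphism $\beta$ of $H_*(\mathcal A_s^K)$. This is invertible, because $U$ is locally nilpotent. Thus $\mathsf v_*+\mathsf h_*$ is onto, and both its kernel and that of $\mathsf h_*$ are complements of $\op{Im}\iota_*$. By \eqref{eqn: triangle},
$$HF^+(M'_0(K\#\overline T),\mathfrak t_s)\simeq\ker(\mathsf v_*+\mathsf h_*)\simeq\op{coker}\iota_*\simeq\ker\mathsf h_*\simeq H_*(\cF_{d-g}).$$
In the torsion case each of these isomorphisms is homogeneous modulo $2s$.
\end{proof}

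\section{Closing up the page}\label{section: closing}

\subsection{The comparison in a fixed degree}

For an open book of genus $g$ and a class $A$, let $\bH(N,A)=\bigoplus_j\cF_{j-g}(\sps_A)$. Here the $j$th summand has degree $j$, and $V$ acts by inclusion. This is a finitely generated free $\F[V]$-complex. After a filtered homotopy equivalence we may assume that it vanishes in negative degrees. We write $H_*(\bC)_d$ for the homology of a complex $\bC$ in degree $d$. Tensor products of $\F[V]$-complexes are taken over $\F[V]$ unless marked otherwise.

\begin{thm}\label{thm: closing}
Let $(S_l,\phi_l)$, $l=0,\dots,r$, be $L$-admissible open books, of $M$ for $l=0$ and of $S^3$ for $l\geq1$. Let $\bP_l$ and $\bH_l$ be their complexes, taken in the class $A$ for $l=0$. Then, for each $0\leq d\leq L$,
$$H_*(\bP_0\otimes\dots\otimes\bP_r)_d\simeq H_*(\bH_0\otimes\dots\otimes\bH_r)_d.$$
If $c_1(\sps_A)$ is torsion, the isomorphism preserves the relative $\Z$-gradings.
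\end{thm}

The rest of this section contains the proof. We may assume $L\geq1$. We write $N_l$ and $K_l$ for the mapping torus and binding of $(S_l,\phi_l)$, and $e_l,h_l$ for the orbits on $T_l=\bdry N_l$.

\subsection{The setup}

Let $P$ be a planar surface with $r+2$ boundary components. Glue $r+1$ of them to $\bdry S_0,\dots,\bdry S_r$, and call the last one the {\em outer boundary}. Choose an area form and a function $f$ on $P$ such that:
\begin{enumerate}
\item $f=y^2/2$ near each $\bdry S_l$, where the collar coordinates are extended to $y\geq0$;
\item the interior critical points of $f$ are $r$ saddles $c_1,\dots,c_r$, all on the same level, and the two descending trajectories of $c_l$ end on $\bdry S_0$ and $\bdry S_l$;
\item $f$ attains its maximum along the outer boundary, which is a regular level;
\item every nonconstant closed orbit of the Hamiltonian vector field $X_f$ has period $>L$.
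\end{enumerate}
To achieve (4), compose $f$ with an increasing function which is the identity near $0$ and has small slope away from $0$. The sign of $X_f$ is chosen so that $X_f=-f'(y)\bdry_\theta$ in the collars. Its time one map then extends the $\phi_l$.

Let $p\gg L$ and $X=X_{p,p+1}$. Adjust $f$ in a fixed outer collar, keeping (3) and (4), so that $f'=1/p(p+1)$ near the outer boundary. Gluing $X$ to the outer boundary reverses $\theta$, so the time one map of $X_f$ matches the periodic map $\sigma$. We obtain a closed surface
$$\Sigma=S_0\cup\dots\cup S_r\cup P\cup X$$
of genus $G$, with an area-preserving map $\phi$ and mapping torus $Y=N'\cup N_X$. Here $N_X$ is the mapping torus of $X$, and $N'$ is the exterior of $K'=K_0\#\dots\#K_r\subset M$. The manifold $Y$ is the zero surgery on $K'\#T_{p,p+1}$. The orbits of degree $\leq L$ in $Y$ are those in the $N_l$ and the saddles $c_l$.

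We have $H_1(Y)\simeq H_1(N')\simeq H_1(M)\oplus\Z$ and $H_2(Y)=H_2(N_0)\oplus\Z[\Sigma]$. Let $\Gamma\in H_1(Y)$ be the class determined by $A$ and the degree $d$. Then $\langle c_\Gamma,[\Sigma]\rangle=2d+2-2G$.

We now fix the constants. For each ordered pair of generators in the class $\Gamma$, choose a relative class $Z_0$ between them, carried by $N'$ and away from the outer collar. Let $\phi_{0,\lambda}$, $0\leq\lambda\leq\lambda_0$, be the family given by Corollary~\ref{cor: flux} for $(S_0,\phi_0)$ and $A$. Choose $E>0$ so that, when $\phi_0$ is replaced by any member of this family,
$$\int_{Z_0}\omega_\phi+\lambda\,(I(Z_0)-1)<E$$
for all the finitely many $Z_0$. The constant $E$ does not depend on $p$ or on the area of $X$. Give $X$ the area $E+1$, so that the area of $\Sigma$ is independent of $p$. Finally take $p$ so large that
$$\lambda:=\frac{\op{area}(\Sigma)}{2G-2-2d}\in(0,\lambda_0],$$
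and replace $\phi_0$ by $\phi_{0,\lambda}$. This does not change $\bP_0$. Now $[\omega_\phi]=-\lambda c_\Gamma$, as one checks on $H_2(N_0)$ and on $[\Sigma]$. By Equation~\eqref{eqn: ambiguity}, {\em every $I=1$ class between generators in $\Gamma$ has energy less than $E$.}

Extend the almost complex structures on the $\R\times N_l$ generically to $\R\times Y$.

\subsection{Holomorphic curves}

Write $N_P\simeq S^1\times P$ for the mapping torus of $P$. The trivialization is given by the flow of $X_f$, so the orbits in $N_P$ are those of $\bdry_t+X_f$.

\begin{lemma}\label{lemma: confinement}
Let $u$ be an irreducible component of an $I=1$ building in the class $\Gamma$ which does not cover a trivial cylinder. Then $u$ lies in $\R\times int(N_l)$ for some $l$, or in $\R\times int(N_P)$.
\end{lemma}

\begin{proof}
The class of the building is $Z'+\kappa[\Sigma]$, where $Z'$ is carried by $N'$ and $\kappa\in\Z$. The building has no ends in $N_X$, and its intersection number with the cylinder over a regular orbit of $\sigma$ is $\kappa p(p+1)$. So $\kappa\geq0$, by the positivity of intersections. On $N_X$ the form $\omega_\phi$ is pulled back from the orbit space $X/\sigma$, which has area $(E+1)/p(p+1)$. The part of the building in $\R\times N_X$ therefore has energy $\kappa(E+1)$. This forces $\kappa=0$. Since $N_X$ is a union of closed orbits, $u$ is disjoint from $\R\times N_X$. In particular $u$ is not a fiber.

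Enlarge $P$ to $\widehat P$ by adding thin collars inside the $S_l$. The trivialization extends over $\widehat P$. The projection to $\widehat P$ of the part of $u$ lying over $\widehat P$ is proper away from the finitely many limit points of the ends of $u$. The complement of these points is connected, so this projection has a well-defined degree. The degree is zero, since $u$ avoids the outer boundary.

At a point $x\in\bdry S_l$ which is not the limit of an end, the degree is the intersection number of $u$ with the holomorphic cylinder $\R\times S^1\times\{x\}$. Hence $u$ is disjoint from all but finitely many of these cylinders. An intersection with one of the others would persist for nearby $x$. Thus $u$ avoids $\R\times T_l$ for every $l$, and the lemma follows from the connectedness of $u$.
\end{proof}

In particular, (MB2) applies to $Y$.

\begin{lemma}\label{lemma: planar}
The curves in $\R\times N_P$ which contribute to the differential are sections from a saddle to some $e_m$. Their contribution is $\bdry c_l=e_0+e_l$.
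\end{lemma}

\begin{proof}
Let $u$ be such a curve. By (MB1), all its positive ends are at saddles. They are simple, so their number $k$ is the degree of $u$. Let $k_-$ be the number of negative ends, and $k_e$ the number of those which lead to one of the $e_m$. Trivialize $TP$ over $P$. The relative Chern class then vanishes, and the hyperbolic orbits have Conley-Zehnder index $0$. Hence
$$1=\op{ind}(u)=2\op{genus}(u)-2+k+k_-+k_e.$$
If $k_e\geq1$, then $k_-+k_e\geq2$. If $k_e=0$, then all the negative ends are hyperbolic and simple, so $k_-=k$. In both cases $k\geq2$ gives $\op{ind}(u)\geq2$. Therefore $k=k_-=k_e=1$.

We next count the sections from $c_l$ to $T_m$. Along a generic path of almost complex structures on $\R\times N_P$ they cannot break. A section between two saddles has zero energy and so is trivial, and a nontrivial section cannot have a positive end on a torus, by (MB1). The count modulo $2$ is thus independent of $J$, and we may take $J$ to be $t$-invariant.

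The sections have index one and are regular by automatic transversality \cite{We}, so they form a finite set modulo translation. Rotation in $t$ therefore acts on each of them by translation in $s$. This defines a continuous homomorphism $S^1\to\R$, which must be trivial. So the sections are independent of $t$, i.e., they are gradient trajectories of $f$. The count now follows from property (2) of $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: closing}}

Curves in one of the pieces $N_l$, $N_P$ are disjoint from the trivial cylinders in the interiors of the others. Adding such cylinders does not change the ECH index. By (MB2) and Lemmas~\ref{lemma: confinement} and~\ref{lemma: planar}, the Morse-Bott complex of $(Y,\Gamma)$ is the degree $d$ part of
\begin{equation}\label{eqn: koszul}
\bP_0\otimes_\F\dots\otimes_\F\bP_r\otimes_\F\Lambda[c_1,\dots,c_r],\qquad\bdry c_l=e_0+e_l,
\end{equation}
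where each $c_l$ has degree one. In the torsion case we also give $c_l$ homological grading one. Any two generators can be connected by a sum of classes in the $N_l$ and the sections of Lemma~\ref{lemma: planar}. By the additivity of $I$, the identification preserves relative gradings modulo $2G-2-2d$.

The Koszul complex of the elements $e_0+e_l$ is a free resolution of $\F[V]$ over $\F[e_0,\dots,e_r]$. Since each $\bP_l$ is free over $\F[e_l]$, the complex \eqref{eqn: koszul} is quasi-isomorphic to $\bP_0\otimes\dots\otimes\bP_r$.

By (MB2) and Lemma~\ref{lemma: stability}, the Morse-Bott complex of $(Y,\Gamma)$ is the complex of a nondegenerate Hamiltonian perturbation of $\phi$, for an almost complex structure allowed in \cite{LT}. Here we use $E<\op{area}(\Sigma)$. Theorem~\ref{thm: LT} gives
$$H_*(\bP_0\otimes\dots\otimes\bP_r)_d\simeq HF^+(-Y,\sps_\Gamma).$$

The manifold $-Y$ is the zero surgery on $K'\#\overline T$ in $-M$, where $\overline T$ is the mirror of $T_{p,p+1}$. On $N_0$ the plane fields $T\Sigma$ and $\xi$ are homotopic, so $\sps_\Gamma$ and $\sps_A$ agree there. Also $\langle c_\Gamma,[\Sigma]\rangle=2s$ with $s=d+1-G$. Hence $\sps_\Gamma=\mathfrak t_s$. By Proposition~\ref{prop: HF} and the connected sum formula for knot Floer complexes,
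$$HF^+(-Y,\sps_\Gamma)\simeq H_*(\bH_0\otimes\dots\otimes\bH_r)_d.$$

In the torsion case, we have now identified two finite-dimensional $\Z$-graded spaces, up to a shift, after reducing their gradings modulo $2G-2-2d$. Neither space depends on $p$, and $G\to\infty$ as $p\to\infty$. So they are isomorphic as relatively $\Z$-graded spaces. \qed

\section{The filtered equivalence}\label{section: proofs}

The goal of this section is to recover the action of $V$ from Theorem~\ref{thm: closing}, which only compares vector spaces.

\subsection{Complexes over $\F[V]$}

We consider finitely generated free $\F[V]$-complexes $\bC$, graded by a degree $j\geq0$ which is preserved by $\bdry$ and raised by one by $V$. In the torsion case they also carry a homological grading $m$, which we lift to $\Z$ arbitrarily. We write $z^jq^m\bC$ for a shift of $\bC$. {\em In the nontorsion case we omit $m$ and set $q=1$ throughout.}

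Let $E_k$ be the complex with generators $\alpha$ in bidegree $(0,0)$ and $\beta$ in bidegree $(k,1)$, and with $\bdry\beta=V^k\alpha$. By the Smith normal form, $\bC$ is a direct sum of shifts of $\F[V]$ and of the $E_k$, $k\geq0$. The complex $E_0$ is contractible. Put
$$R_k(\bC)=\sum_{j,m}\op{rank}\big(V^k:H_m(\bC)_{j-k}\to H_m(\bC)_j\big)\,z^jq^m,$$
so that $R_0(\bC)$ is the Poincar\'e series of $H_*(\bC)$. Modulo $z^{D+1}$, the series $R_0,\dots,R_D$ determine the noncontractible summands of the subcomplex generated in degrees $\leq D$. They therefore determine the filtered homotopy type of $\bC_D$, filtered by the $V^{D-j}\bC_j$.

Since $\bC\otimes E_k$ is the mapping cone of $V^k$, we have
\begin{gather}
R_0(\bC\otimes E_k)=(1+qz^k)R_0(\bC)-(1+q)R_k(\bC),\label{eqn: cone}\\
E_k\otimes E_k\simeq E_k\oplus qz^kE_k.\label{eqn: square}
\end{gather}

\subsection{The complexes of torus knots}

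Fix $L\geq1$ and $1\leq k\leq L$. Choose $n\geq L+2$ coprime to $k+1$, and give $T_{k+1,n}$ the $L$-admissible monodromy of Section~\ref{subsection: torus knots}. Let
$$w_k=\sum_{m\geq0}z^{m(k+1)+1}q^{2m+1}=qz+O(z^2).$$

\begin{lemma}\label{lemma: test}
In degrees $\leq L$, both complexes $\bP$ and $\bH$ of $T_{k+1,n}$ are equivalent to $\F[V]\oplus w_kE_k$, up to a shift of the homological grading.
\end{lemma}

\begin{proof}
Below degree $n$, the exponents in \eqref{eqn: alexander} are $m_{2l}=l(k+1)$ and $m_{2l+1}=l(k+1)+1$. By \eqref{eqn: staircase}, in this range $x_l$ lies in homological grading $l$ above $x_0$, and the differential of $\bH$ is $\bdry x_{2l}=V^kx_{2l-1}$. This proves the statement for $\bH$.

Let $\delta$ be the elliptic orbit of period $k+1$. The generators of $\bP$ over $\F[V]$ are the $\delta^l$, which are even and have degree $l(k+1)$, and the $\delta^lh$, which are odd and have degree $l(k+1)+1$. Their degrees are distinct. In a decomposition of $\bP$, each of them therefore either creates or kills one homology class.

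By Theorem~\ref{thm: closing} with $r=0$, the dimension of $H_*(\bP)_j$ is $1$ if $k+1$ divides $j$, and $2$ otherwise. So the empty orbit set and the $\delta^lh$ create classes, and the $\delta^{l+1}$ kill classes. By induction on $l$, the only odd class present when $\delta^{l+1}$ appears is the one created by $\delta^lh$. By parity, $\delta^{l+1}$ kills that class. This gives a summand $E_k$, and shows that $\delta^{l+1}$ lies one above $\delta^lh$ in the homological grading. As $\delta^lh$ lies one above $\delta^l$, the shifts are those recorded by $w_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

Put $L=D+1$. After a small Hamiltonian perturbation supported in $int(S)$ we may assume that $(S,\phi)$ is $L$-admissible. By Lemma~\ref{lemma: stability}, this does not change the complexes in degrees $\leq D$. Write $\bP=\bP(N,A)$ and $\bH=\bH(N,A)$. We must find $c\in\Z$ such that
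\begin{equation}\label{eqn: goal}
R_k(\bP)\equiv q^cR_k(\bH)\pmod{z^L}\qquad\mbox{for }0\leq k\leq D.
\end{equation}

\s\n{\em Step 1 (Many copies of one torus knot).} Fix $1\leq k\leq L$. We claim that there is $c_k\in\Z$ such that
\begin{equation}\label{eqn: step one}
R_0(\bP\otimes E_k)\equiv q^{c_k}R_0(\bH\otimes E_k)\pmod{z^L}.
\end{equation}
Let $F_\bC(r)$ be the coefficient of $z^L$ in $R_0(\bC\otimes(\F[V]\oplus w_kE_k)^{\otimes r})$, and write $[z^L]$ for the operation of taking this coefficient. By \eqref{eqn: square},
$$F_\bC(r)=[z^L]R_0(\bC)+\sum_{i=1}^L\binom ri\,[z^L]\Big(w_k^i(1+qz^k)^{i-1}R_0(\bC\otimes E_k)\Big).$$
This is a polynomial in $r$ whose coefficients are Laurent polynomials in $q$.

Apply Theorem~\ref{thm: closing} with $d=L$ to $(S,\phi)$ and $r$ copies of $T_{k+1,n}$. By Lemma~\ref{lemma: test}, for every $r\geq0$ there is $c(r)$ such that $F_\bP(r)=q^{c(r)}F_\bH(r)$. The exponents of $q$ which occur in $F_\bP(r)$ and $F_\bH(r)$ are bounded independently of $r$, so the $c(r)$ can be chosen in a finite set. Some value $c_k$ occurs for infinitely many $r$. Then $F_\bP=q^{c_k}F_\bH$ as polynomials in $r$.

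Put $\Delta=R_0(\bP\otimes E_k)-q^{c_k}R_0(\bH\otimes E_k)$. Comparing the coefficients of $\binom ri$ gives
$$[z^L]\Big(w_k^i(1+qz^k)^{i-1}\Delta\Big)=0,\qquad i=1,\dots,L.$$
The factor in front of $\Delta$ is $q^iz^i+O(z^{i+1})$. Taking $i=L,L-1,\dots,1$ in turn shows that the coefficients of $z^0,z^1,\dots,z^{L-1}$ in $\Delta$ vanish. This proves \eqref{eqn: step one}.

\s\n{\em Step 2 (The shift is independent of $k$).} By Theorem~\ref{thm: closing} with $r=0$, the groups $H_*(\bP)_j$ and $H_*(\bH)_j$ have the same dimension for $j\leq D$. If they all vanish, \eqref{eqn: goal} is trivial. Otherwise let $j_0$ be the first degree in which they are nonzero. For $\bC=\bP$ or $\bH$, the series $R_k(\bC)$ is divisible by $z^{j_0+k}$. So \eqref{eqn: cone} and \eqref{eqn: step one} give
$$[z^{j_0}]R_0(\bP)=q^{c_k}\,[z^{j_0}]R_0(\bH)\neq0.$$
Hence $q^{c_k}=q^c$ does not depend on $k$.

\s\n{\em Step 3 (The ranks).} For $k=L$, Equations~\eqref{eqn: cone} and~\eqref{eqn: step one} give \eqref{eqn: goal} for $R_0$. For $1\leq k\leq D$ they then give
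$$(1+q)\big(R_k(\bP)-q^cR_k(\bH)\big)\equiv0\pmod{z^L}.$$
The element $1+q$ is not a zero divisor in $\Z[q,q^{-1}]$, nor in $\Z$ when $q=1$. This proves \eqref{eqn: goal}, and with it Theorem~\ref{thm: main}. \qed

\subsection{Proofs of Theorem~\ref{thm: phi} and Corollary~\ref{cor: tau}}

\begin{proof}[Proof of Theorem~\ref{thm: phi}]
By \cite[Section~3.3]{CGH2}, $\Psi_*\circ\Phi_*$ is an isomorphism. That half of the proof makes no assumption on elliptic orbits; the assumption is introduced in \cite[Section~4.3]{CGH2} to treat $\Phi\circ\Psi$. So $\Phi_*$ is injective and $\Psi_*$ is surjective. Since $H_*(\cF_g)=\widehat{HF}(-M)$, Theorem~\ref{thm: main} shows that $PFH_{2g}(N)$ and $\widehat{HF}(-M)$ have the same finite dimension. Both maps are therefore isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: tau}]
The group $PFH_0(N)\simeq\F$ is generated by the empty orbit set, whose image in degree $j$ is $e^j$. By Theorem~\ref{thm: main} it corresponds to the generator of $H_*(\cF_{-g})$. By definition \cite{BVV}, $b(K)$ is the least $j$ such that this generator vanishes in $H_*(\cF_{j-g})$, and is $\infty$ if it survives to $\widehat{HF}(-M)$. This proves (1). For (2), the least $j$ such that $H_*(\cF_{j-g})\to\widehat{HF}(-S^3)$ is nonzero is $g$ plus the $\tau$-invariant of the mirror of $K$. This equals $g-\tau(K)$.
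\end{proof}

\end{document}
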